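# The $p$-adic étale cohomology of smooth affinoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Bosco's conjecture describing the rational $p$-adic étale cohomology of a smooth affinoid by differential forms and Hyodo–Kato cohomology, in every dimension and with no hypothesis on the reduction. It was known for curves. The main step is a vanishing theorem on the Fargues–Fontaine curve for Hyodo–Kato groups that are neither finite-dimensional nor Hausdorff. We also disprove Bosco's conjecture that the integral cohomology of a smooth affinoid has finite torsion.

## 1. Introduction

Let $K$ be a complete discretely valued extension of $\mathbf Q_p$ with perfect residue field, and let $C=\widehat{\overline K}$. Let $k$ be the residue field of $C$, and put $W=W(k)$ and $\breve F=W[1/p]$, with Frobenius $\sigma$.

A *variety* is a smooth, connected, separated, paracompact rigid space over $C$. No overconvergent structure is assumed. Cohomology groups are solid vector spaces, and tensor products are solid, over $\mathbf Q_p$ unless indicated. With the period ring $B_{\log}$ recalled in §2, put
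$$\mathrm{HK}^i_r(X)=\big(H^i_{\rm HK}(X)\otimes_{\breve F}B_{\log}\big)^{N=0,\ \varphi=p^r}.$$

### Previous results

Bosco conjectured [Bo2, Conj. 7.11] that for every smooth affinoid $X$ and every $i\ge0$ there is an exact sequence
$$0\to\Omega^{i-1}(X)/\ker d\to H^i_{\text{proét}}(X,\mathbf Q_p(i))\to \mathrm{HK}^i_i(X)\to0.\tag{1}$$

For Stein spaces, such a sequence is due to Colmez–Dospinescu–Nizioł [CDN1] in the semistable case and to Colmez–Nizioł [CN2] in general; see also [Bo2, Thm. 1.12]. The paper [CN2] also treats overconvergent affinoids. These results rest on the finite-dimensionality of overconvergent cohomology, which fails for ordinary affinoids, even for the closed disc.

For ordinary affinoids, (1) was known in dimension one [Bo2, Thm. 7.12], following [CDN2]. The middle term was known to vanish for $i>\dim X$ [BM]. Colmez–Nizioł–Shao [CNS] recently showed that the general $C_{\rm st}$-conjecture of [CN2], which extends the Stein case of (1), fails for a family of elliptic curves over a disc.

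Bosco also conjectured [Bo3, Conj. 1.1(i)] that $H^i_{\text{proét}}(X,\mathbf Z_p)$ has finite torsion for every smooth affinoid $X$. This would make $H^i_{\text{proét}}(X,\mathbf Q_p)$ a Banach space. He proved it when $X$ has a smooth affine formal model.

### New results

We prove the first conjecture, in greater generality, and disprove the second.

**Theorem A.** *Let $X$ be a variety with $H^a(X,\Omega^b)=0$ for all $a>0$ and $b\ge0$, for example an affinoid or quasi-Stein variety.*

1. *For every $i\geq 0$ there is a natural commutative diagram with exact rows*
$$\begin{array}{ccccc}
0\to\Omega^{i-1}(X)/\ker d&\to&H^i_{\text{proét}}(X,\mathbf Q_p(i))&\to&\mathrm{HK}^i_i(X)\to0\\
\|&&\downarrow&&\downarrow\\
0\to\Omega^{i-1}(X)/\ker d&\xrightarrow{d}&\Omega^i(X)^{d=0}&\to&H^i_{\rm dR}(X)\to0.
\end{array}$$
2. *For $0\le i\le r$ there is a natural exact sequence*
$$0\to H^i_{\text{proét}}(X,\mathbf Q_p(r))\to \mathrm{HK}^i_r(X)\oplus H^i\big(\mathrm{Fil}^rR\Gamma_{B_{\rm dR}^+}(X)\big)\to H^i_{B_{\rm dR}^+}(X)\to0.$$

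Part 2 is the form in which [CN2] states the $C_{\rm st}$-conjecture, with $B_{\log}$ in place of $B^+_{\rm st}$.

The main input holds for all varieties. Call an endomorphism $u$ of a solid $\mathbf Q_p$-space $M$ *contracting* if $1-u\otimes T$ is an automorphism of $M\otimes\mathbf Q_p\langle T\rangle$. This is a substitute for "$u^nm\to0$ for all $m$" that remains useful when $M$ is not Hausdorff.

**Theorem B.** *Let $X$ be any variety, let $j\ge0$, and put $M=H^j_{\rm HK}(X)$.*

1. *Frobenius is bijective on $M$. The map $M^{\varphi=p^j}\otimes\breve F\to M$ is injective, and $p^j\varphi^{-1}$ is contracting on its cokernel. If $X$ is quasi-compact, then $M^{\varphi=p^j}$ is finite-dimensional over $\mathbf Q_p$.*
2. *For $r\ge j$, the map $\varphi-p^r$ is surjective on $(M\otimes_{\breve F}B_{\log})^{N=0}$.*
3. *For $r>j$, the natural map $\mathrm{HK}^j_r(X)\to H^j_{\rm dR}(X)$ is surjective.*

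**Theorem C.** *For every $p$ and every $d\ge2$ there is a smooth affinoid $X$ of dimension $d$ over $C$, defined over $\mathbf Q_p$, such that $H^2_{\text{proét}}(X,\mathbf Z_p)$ has torsion elements of arbitrarily large order. The solid space $H^2_{\text{proét}}(X,\mathbf Q_p)$ is not quasi-separated, so it is not a Banach space.*

### Method

We use the idea of Nizioł [Ni]: geometric syntomic cohomology is governed by $H^0$ and $H^1$ of modifications of bundles on the Fargues–Fontaine curve, so its long exact sequence breaks up when slopes force an $H^1$ to vanish. Theorem B(2) is such a vanishing, for the sheaf attached to $M$ twisted by $\mathcal O(r)$. For good reduction, Bosco had already reduced (1) to a cohomological condition on the curve [Bo2, Rem. 7.14].

Neither the Dieudonné–Manin classification nor the classification of bundles applies to $M$. We replace them by a slope bound that is stable under kernels, cokernels and extensions (§3). We verify this bound with Dwork's operator $\psi$ and a degree argument due to Anderson [An] (§4), and we show that it forces the vanishing (§5). For related results on slopes of smooth affine varieties in characteristic $p$, see [CD]. The proof of Theorem C (§7) is independent of the rest.

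## 2. Results used

**(F) Functional analysis** [Bo1, Appendix A]. Fréchet spaces over $\mathbf Q_p$ or $\breve F$ are flat solid modules. Exact sequences of Fréchet spaces remain exact as solid modules. The solid tensor product of two Fréchet spaces is their completed projective tensor product, and it commutes with countable products of Fréchet spaces. Products of solid modules are exact. By an element of a solid module we mean a section over an extremally disconnected set.

**(P) Period rings** [FF]. Let $B^b$ be the ring of sums $x=\sum_{n\gg-\infty}[x_n]p^n$ with $(x_n)$ bounded in $C^\flat$. The Fréchet algebra $B$ is its completion for the norms
$$\|x\|_s=\sup_n|x_n|^sp^{-n},\qquad s\in p^{\mathbf Z}.$$
Frobenius is an automorphism of $B$, and $1-\varphi$ is surjective on $B$. The surjection $\theta:B\to C$ has kernel generated by a non-zero-divisor $\xi$. Fontaine's element $t$ satisfies $\varphi(t)=pt$, and $x\mapsto(\theta\varphi^{-n}x)_n$ induces an isomorphism
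$$B/tB\simeq\prod_{n\in\mathbf Z}C.$$
Finally, $B_{\log}=B[U]$, with $\varphi(U)=pU$ and $N=-d/dU$.

**(H) Hyodo–Kato cohomology** [CN1], [Bo2, §3]. The complex $R\Gamma_{\rm HK}(X)$ of solid $\breve F$-spaces has a $\sigma$-linear operator $\varphi$ and a linear operator $N$, with $N\varphi=p\varphi N$. It satisfies étale hyperdescent.

Call an affine formal scheme $\mathfrak X$ *small* if it is étale over
$$\operatorname{Spf}\mathcal O_C\langle x_0,\dots,x_m,x_{m+1}^{\pm1},\dots,x_d^{\pm1}\rangle/(x_0\cdots x_m-\varpi),\qquad 0<|\varpi|<1.$$
For such $\mathfrak X$ there is a $\varphi$-equivariant identification with log-crystalline cohomology over the log point [Bo2, Thm. 3.14(i)]:
$$R\Gamma_{\rm HK}(\mathfrak X_C)\simeq\big(R\varprojlim\nolimits_n R\Gamma_{\rm cris}(\mathfrak X_k/W_n^0)\big)[1/p].$$
Every smooth affinoid has an étale covering by finitely many generic fibres of small formal schemes ([Ha]; see also [CN1]).

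**(C) Comparison theorems** [Bo2, Thms. 1.4 and 1.8]. A variety $X$ has a complex $\mathcal K=R\Gamma_B(X)$ of solid $B$-modules with Frobenius. It also has a filtered complex $\mathcal K^+=R\Gamma_{B_{\rm dR}^+}(X)$, with $\mathrm{Fil}^r=\mathcal K^+$ for $r\le0$. Put $\mathcal Q_r=\mathcal K^+/\mathrm{Fil}^r$.

* **(C1)** There is a $B$-linear, $\varphi$-equivariant identification of $\mathcal K$ with the fibre of $N$ on $R\Gamma_{\rm HK}(X)\otimes^L_{\breve F}B_{\log}$.

* **(C2)** We have $\mathcal K\otimes^L_BB_{\rm dR}^+\simeq\mathcal K^+$. There are fibre sequences, compatible as $r\ge0$ varies,
$$\mathrm{Fil}^{r-1}\xrightarrow{\,t\,}\mathrm{Fil}^r\to R\Gamma(X,\Omega^{\ge r}).$$
In particular $\mathcal K\otimes^L_BC\simeq R\Gamma_{\rm dR}(X)$.

* **(C3)** Let $\mathcal K^{\varphi=p^r}$ be the fibre of $\varphi-p^r$, and let $\mathrm{Syn}_r$ be the fibre of the natural map $\mathcal K^{\varphi=p^r}\to\mathcal Q_r$. Then $H^i(\mathrm{Syn}_r)\simeq H^i_{\text{proét}}(X,\mathbf Q_p(r))$ for $i\le r$.

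The sequences in (C2) say that filtered $B_{\rm dR}^+$-cohomology deforms filtered de Rham cohomology; see also [CN1, §3]. A smooth affinoid descends to some $X_0$ over a finite extension $L/K$, and then they are the evident sequences for the tensor product filtration on $\mathcal K^+=R\Gamma_{\rm dR}(X_0)\otimes_LB_{\rm dR}^+$.

## 3. Slope bounds for solid $\varphi$-modules

Put $A=\mathbf Q_p\langle T\rangle$. A *pair* $(M,u)$ is a solid $\mathbf Q_p$-space with an endomorphism. Morphisms of pairs commute with the endomorphisms.

**Lemma 3.1.**

(a) *Contracting pairs are stable under kernels, cokernels and extensions. A countable product of contracting Fréchet pairs is contracting.*

(b) *Let $(M,u)$ be contracting, and let $P$ be a solid $A$-module on which $T$ acts by $v$. Then $1-u\otimes v$ is an automorphism of $M\otimes P$. In particular, $1-u$ is an automorphism and $pu$ is contracting.*

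(c) *Let $(M,u)$ be contracting. Let $(P,v)$ be either a contracting pair or a solid $A$-module with $T$ acting by $v$. Then every map $f:M\to P$ with $f=vfu$ is zero.*

(d) *Let $Q$ be a $p$-adically complete torsion-free $\mathbf Z_p$-module, with an endomorphism $u$ that is locally nilpotent on $Q/p$. Then $(Q[1/p],u)$ is contracting.*

*Proof.* (a) This follows from the flatness of $A$, the five lemma, and (F).

(b) Apply $-\otimes_AP$ to the $A$-linear automorphism $1-u\otimes T$. For the last assertions take $(P,v)=(\mathbf Q_p,1)$ and $(A,pT)$.

(c) We first construct a map $e:P\otimes A\to P$ such that
$$e|_P=\mathrm{id},\qquad e\circ(1\otimes T)=e\circ(v\otimes1).$$
For an $A$-module, take the action map.

If $v$ is contracting, (b) shows that $w=1-v\otimes T^{-1}$ is an automorphism of $P\otimes\mathbf Q_p\langle T^{\pm1}\rangle$ and of its subspace $P\otimes\mathbf Q_p\langle T^{-1}\rangle$. Let $c_0$ be the constant term map, and let $e$ be the restriction of $c_0w^{-1}$ to $P\otimes A$. On $P\otimes\mathbf Q_p\langle T^{-1}\rangle$ we have $c_0w=c_0$, so $e|_P=\mathrm{id}$. Moreover $1\otimes T-v\otimes1=w\circ(1\otimes T)$, and $c_0$ kills $P\otimes TA$. This gives the second identity.

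Now put $g=e\circ(f\otimes1):M\otimes A\to P$. Then
$$g\circ(u\otimes T)=e\circ(vfu\otimes1)=g.$$
Since $1-u\otimes T$ is surjective, $g=0$. Hence $f=g|_M=0$.

(d) The operator $1-uT$ is bijective on $(Q/p)[T]$. It is therefore bijective on the complete torsion-free module $Q\langle T\rangle$, and on $Q\langle T\rangle[1/p]=Q[1/p]\otimes A$. ∎

Now let $M$ be a solid $\breve F$-space with a $\sigma^{-1}$-linear endomorphism $\psi$. Call $(M,\psi)$ *constant* if it is isomorphic to $(V\otimes\breve F,1\otimes\sigma^{-1})$ for some solid $\mathbf Q_p$-space $V$. Call it *tame* if there is an $\breve F$-linear, $\psi$-equivariant exact sequence
$$0\to M^{\rm c}\to M\to M^{\rm n}\to0$$
with $M^{\rm c}$ constant and $M^{\rm n}$ contracting.

The map $1-\sigma^{-1}$ is surjective on $\breve F$, with kernel $\mathbf Q_p$. Also $1-\psi$ is bijective on $M^{\rm n}$. So for tame $M$,
$$1-\psi\text{ is surjective on }M,\qquad M^{\rm c}=M^{\psi=1}\otimes\breve F.\tag{2}$$
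Thus the defining sequence is functorial, and $M\mapsto M^{\psi=1}$ preserves short exact sequences of tame pairs.

**Lemma 3.2.** *Tame pairs are stable under kernels, cokernels and extensions. If $\psi$ is tame, then $p\psi$ is contracting.*

*Proof.* A morphism $f$ of tame pairs gives an exact sequence
$$0\to\ker f^{\rm c}\to\ker f\to\ker f^{\rm n}\xrightarrow{\delta}\operatorname{coker}f^{\rm c}\to\operatorname{coker}f\to\operatorname{coker}f^{\rm n}\to0.$$
The kernel and cokernel of $f^{\rm c}$ are constant by (2), and those of $f^{\rm n}$ are contracting. A constant pair is an $A$-module with $T$ acting by $\psi^{-1}=1\otimes\sigma$, because $\sigma$ is an isometry. As $\delta=\psi^{-1}\delta\psi$, Lemma 3.1(c) gives $\delta=0$. So $\ker f$ and $\operatorname{coker}f$ are tame.

Let $0\to M_1\to M\to M_2\to0$ be exact, with $M_1$ and $M_2$ tame. By (2) for $M_1$, the sequence of $\psi$-invariants is exact. The snake lemma then shows that $M^{\psi=1}\otimes\breve F\to M$ is injective, and that its cokernel is an extension of $M_2^{\rm n}$ by $M_1^{\rm n}$. So $M$ is tame.

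Finally, $p\sigma^{-1}$ is contracting on $\breve F$ by Lemma 3.1(d), hence on $V\otimes\breve F$. The last assertion now follows from Lemma 3.1(a) and (b). ∎

**Definition.** For $j\ge0$, let $\mathcal S_j$ be the class of solid $\breve F$-spaces with a $\sigma$-linear automorphism $\varphi$ such that $p\varphi$ is contracting and $p^j\varphi^{-1}$ is tame.

By the two lemmas, $\mathcal S_j$ is stable under kernels, cokernels and extensions. If $M\in\mathcal S_j$ and $r>j$, then $p^r\varphi^{-1}$ is contracting on $M$. In particular $\mathcal S_j\subset\mathcal S_{j+1}$.

**Lemma 3.3.** *If $M\in\mathcal S_j$ and $N:M\to M$ satisfies $N\varphi=p\varphi N$, then $N^{j+2}=0$.*

*Proof.* We have $N^{j+2}=(p\varphi)\,N^{j+2}\,(p^{j+1}\varphi^{-1})$. Apply Lemma 3.1(c). ∎

## 4. The slopes of Hyodo–Kato cohomology

**Proposition 4.1.** *For every variety $X$ we have $H^j_{\rm HK}(X)\in\mathcal S_j$. If $X$ is quasi-compact, then $H^j_{\rm HK}(X)^{\varphi=p^j}$ is finite-dimensional.*

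*Proof.* In Steps 1–3, $X$ is the generic fibre of a small $\mathfrak X$.

**Step 1: an explicit complex.** Put
$$S=W\langle x_0,\dots,x_m,x_{m+1}^{\pm1},\dots,x_d^{\pm1}\rangle/(x_0\cdots x_m).$$
Let $R$ be the $p$-adically complete étale $S$-algebra lifting $\mathcal O(\mathfrak X_k)$. It is $p$-torsion-free. The $\sigma$-linear Frobenius lift $F:x_i\mapsto x_i^p$ extends uniquely to $R$. So do the commuting derivations
$$\partial_i=x_i\frac{\partial}{\partial x_i}-x_0\frac{\partial}{\partial x_0}\quad(1\le i\le m),\qquad \partial_i=x_i\frac{\partial}{\partial x_i}\quad(m<i\le d).$$
They satisfy $\partial_iF=pF\partial_i$.

With the log structure given by $x_0,\dots,x_m$, the ring $R$ is a log smooth lift of $\mathfrak X_k$ over $W^0$. Its log de Rham complex $\omega^\bullet$ is the Koszul complex of $\partial_1,\dots,\partial_d$ on $R$. By (H) and [Ka, Thm. 6.4], the complex of Banach spaces $\omega^\bullet[1/p]$ represents $R\Gamma_{\rm HK}(X)$. On $\omega^b$ we have $\varphi=p^bF$, where $F$ acts on the coefficients of the forms $d\log x_{i_1}\wedge\dots\wedge d\log x_{i_b}$.

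**Step 2: the operator $\psi$.** The nonzero monomials $x^a$ of $S$ are indexed bijectively by their weights
$$(a_1-a_0,\dots,a_m-a_0,a_{m+1},\dots,a_d)\in\mathbf Z^d,$$
and $\partial_i$ multiplies a monomial by the $i$-th entry of its weight. Reducing weights modulo $p$ gives a decomposition $S=\bigoplus_{\chi\in(\mathbf Z/p)^d}S_\chi$ into $F(S)$-modules, with $F:S\simeq S_0$.

The relative Frobenius of an étale map is an isomorphism. Hence $a\otimes b\mapsto F(a)b$ is an isomorphism $R\,\widehat\otimes_{S,F}\,S\simeq R$. We obtain
$$R=\bigoplus_\chi R_\chi,\qquad F:R\simeq R_0.$$
The formula $\partial_i(F(a)b)=pF(\partial_ia)b+F(a)\partial_ib$ shows that $\partial_i$ preserves $R_\chi$ and acts on $R_\chi/p$ by $\chi_i$. If $\chi\ne0$, some $\partial_i$ is therefore invertible on $R_\chi$, and the summand $\omega^\bullet_\chi$ is contractible.

Define $\psi$ to be $F^{-1}$ on $R_0$ and zero on the other summands, and let it act on the coefficients of forms. Then
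$$\psi(F(a)b)=a\psi(b),\qquad \psi d=p\,d\psi,\qquad \psi F=1,$$
and $F\psi$ is the projection onto $\omega_0^\bullet$. In particular $\psi$ preserves $Z=\ker(d:\omega^j\to\omega^{j+1})$.

It follows that $\varphi$ is bijective on $H^j_{\rm HK}(X)$, and that there is an exact sequence of pairs
$$(\omega^{j-1}[1/p],\,p\psi)\xrightarrow{d}(Z[1/p],\,\psi)\to(H^j_{\rm HK}(X),\,p^j\varphi^{-1})\to0.\tag{3}$$
The first pair is contracting by Lemma 3.1(d).

**Step 3: $Z[1/p]$ is tame.** Choose generators $y_1,\dots,y_n$ of the $k$-algebra $R/p$. Let $E_l$ be the span of the monomials of degree at most $l$ in them. Choose $c$ such that $\psi(y^b)\in E_c$ for all $b\in\{0,\dots,p-1\}^n$. Since $\psi(y^{pa+b})=y^a\psi(y^b)$, we have
$$\psi(E_l)\subset E_{\lfloor l/p\rfloor+c}.$$
So the finite-dimensional space $E_{2c}$ is $\psi$-stable, and every element of $R/p$ is carried into it by some power of $\psi$.

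Now $\omega^j/p$ is a finite sum of copies of $R/p$, and $Z/p$ injects into it because $\omega^{j+1}$ is torsion-free. Hence there is a finite-dimensional $\psi$-stable subspace $E\subset Z/p$ such that $\psi$ is locally nilpotent on $(Z/p)/E$. Replacing $E$ by its image under a large power of $\psi$, we may assume that $\psi$ is bijective on $E$.

Since $k$ is algebraically closed, $E=E^{\psi=1}\otimes_{\mathbf F_p}k$ and $1-\psi$ is surjective on $E$. Thus $1-\psi$ is surjective on $Z/p$, with kernel $E^{\psi=1}$. By completeness it is surjective on $Z$. Its kernel $V$ is therefore a finite free $\mathbf Z_p$-module with $V/p=E^{\psi=1}$.

The map $V\otimes_{\mathbf Z_p}W\to Z$ reduces modulo $p$ to the inclusion of $E$. So it is injective, and its cokernel $Q$ is complete and torsion-free, with $\psi$ locally nilpotent on $Q/p$. By Lemma 3.1(d), the exact sequence of Banach spaces
$$0\to V[1/p]\otimes\breve F\to Z[1/p]\to Q[1/p]\to0\tag{4}$$
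shows that $Z[1/p]$ is tame.

**Step 4: disjoint unions.** Let $X'$ be a finite or countable disjoint union of generic fibres of small formal schemes. Take the products of the sequences (3) and (4). By (F) and Lemma 3.1(a), the first two terms of the product of (3) are tame. So $p^j\varphi^{-1}$ is tame on $H^j_{\rm HK}(X')$, by Lemma 3.2.

Also $p\varphi$ is contracting on each term of the product of the complexes $\omega^\bullet[1/p]$, hence on its cohomology. Thus $H^j_{\rm HK}(X')\in\mathcal S_j$. For a finite union, $H^j_{\rm HK}(X')^{\varphi=p^j}$ is a quotient of the sum of the spaces $V[1/p]$, so it is finite-dimensional.

**Step 5: descent.** A variety $X$ has a countable admissible affinoid covering, and fibre products of affinoids over $X$ are affinoid. By (H) and the usual inductive construction, $X$ has an étale hypercovering $X_\bullet$ with each $X_a$ as in Step 4. The unions can be taken finite if $X$ is quasi-compact.

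Replacing $R\Gamma_{\rm HK}(X_\bullet)$ by $\tau^{\le j}R\Gamma_{\rm HK}(X_\bullet)$ does not change $H^j$ of the totalization. So $H^j_{\rm HK}(X)$ is computed by a $\varphi$-equivariant first-quadrant spectral sequence with
$$E_1^{a,b}=H^b_{\rm HK}(X_a)\ \text{ for }b\le j,\qquad E_1^{a,b}=0\ \text{ for }b>j.$$
All these terms lie in $\mathcal S_j$. Hence so do the later pages and the abutment. The finiteness assertion follows because $M\mapsto M^{\varphi=p^j}$ is exact on $\mathcal S_j$ and vanishes on $\mathcal S_b$ for $b<j$. ∎

## 5. Vanishing on the Fargues–Fontaine curve

Write $M_B=M\otimes_{\breve F}B$, with the diagonal Frobenius.

**Lemma 5.1.** *Fix $r\ge0$. There are Fréchet $A$-modules $B'$ and $B''$, continuously included in $B$, such that $T$ acts by $p^{-r-1}\varphi$ on $B'$ and by $\varphi^{-1}$ on $B''$, and such that $B=B'+B''$.*

*Proof.* For $v=p^{-r-1}\varphi$, respectively $v=\varphi^{-1}$, take the space of $x\in B$ for which all the norms $\sup_{m\ge0}\|v^mx\|_s$ are finite. It is a Fréchet space for these norms, and $v$ increases none of them. So it is an $A$-module.

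Let $x=\sum[x_n]p^n\in B^b$. Let $x'$ be the sum of the terms with $|x_n|\le1/p$, and let $x''$ be the sum of the others. For $m\ge0$, the definition of the norms gives
$$\|\varphi^mx'\|_s\le p^{-(p^m-1)s}\|x\|_s,\qquad \|\varphi^{-m}x''\|_s\le p^s\|x\|_s.$$
The quantity $(r+1)m-(p^m-1)s$ is bounded above as $m$ varies. So $x'\in B'$ and $x''\in B''$, and their $s$-th norms in these spaces are at most $c_s\|x\|_s$, with $c_s$ independent of $x$.

Any element of $B$ is the sum of a series whose terms lie in $B^b$ and tend to $0$. Decompose each term as above. The two resulting series converge in $B'$ and $B''$. ∎

**Proposition 5.2.** *Let $M\in\mathcal S_j$.*

1. *For $r\ge j$, the map $1-p^{-r}\varphi$ is surjective on $M_B$.*
2. *For $r>j$, the map $1\otimes\theta:M_B^{\varphi=p^r}\to M\otimes_{\breve F}C$ is surjective.*

*Proof.* Write $\Phi=p^{-r}\varphi$.

(1) We have $M\in\mathcal S_r$. It suffices to treat separately the constant part and the contracting quotient of $(M,p^r\varphi^{-1})$. Both lie in $\mathcal S_r$. On the constant part the map is $1\otimes(1-\varphi)$ on $V\otimes B$, which is surjective by (P) and (F).

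Suppose then that $p^r\varphi^{-1}$ is contracting on $M$. By Lemma 5.1 and (F), the map
$$(M\otimes B')\oplus(M\otimes B'')\to M_B$$
is surjective. We apply Lemma 3.1(b) to each summand.

* The operator $1-(p\varphi)\otimes T$ is an automorphism of $M\otimes B'$. It lifts $1-\Phi$.
* The operator $1-(p^r\varphi^{-1})\otimes T$ is an automorphism of $M\otimes B''$. It lifts $1-\Phi^{-1}=(1-\Phi)(-\Phi^{-1})$.

So the images of both summands lie in the image of $1-\Phi$.

(2) For $I\subset\mathbf Z$, let $P_I=\prod_{n\in I}C$ be the corresponding factor of $B/tB$, and put $M_I=M\otimes_{\breve F}P_I$. Frobenius shifts the index by $+1$. We have
$$M_B/tM_B=M_{\le-1}\oplus M_{\{0\}}\oplus M_{\ge1},$$
and $1\otimes\theta$ is the projection onto $M_{\{0\}}=M\otimes_{\breve F}C$.

The space $P_{\ge1}$ is a Fréchet $A$-module with $T=p^{-r-1}\varphi$, and $P_{\le0}$ is one with $T=\varphi^{-1}$. Indeed, in each coordinate a power series in $T$ acts through a finite sum. Both $p\varphi$ and $p^r\varphi^{-1}$ are contracting on $M$. As $M_I$ is a quotient of $M\otimes P_I$, Lemma 3.1(b) shows that $1-\Phi$ is surjective on $M_{\ge1}$ and that $1-\Phi^{-1}$ is surjective on $M_{\le0}$.

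Now $\Phi$ maps $M_{\le-1}$ isomorphically onto $M_{\le0}$, and $1-\Phi=-(1-\Phi^{-1})\Phi$. Therefore
$$1-\Phi:M_{\le-1}\oplus M_{\ge1}\to M_B/tM_B$$
is surjective. Given $y\in M_{\{0\}}$, choose $z$ in the source with $(1-\Phi)z=(1-\Phi)y$. Then $y-z$ is a $\Phi$-invariant element of $M_B/tM_B$ that projects to $y$.

It remains to lift invariants from $M_B/tM_B$ to $M_B$. For this it suffices that $1-\Phi$ be surjective on $tM_B$. We have
$$(1-\Phi)(tx)=t\,(1-p^{-(r-1)}\varphi)x,$$
so this follows from (1), because $r-1\ge j$. ∎

## 6. Proofs of Theorems A and B

**Proof of Theorem B.** Part 1 is Proposition 4.1 together with formula (2).

Let $M=H^j_{\rm HK}(X)$. Its monodromy operator $N_M$ is nilpotent by Lemma 3.3. Conjugation by the finite sum $\exp(UN_M)$ turns the operator $N=N_M-d/dU$ on $M_B[U]$ into $-d/dU$. So $N$ is surjective, and setting $U=0$ identifies its kernel with $M_B$, compatibly with $\varphi$ and the action of $B$.

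This holds in every degree. By (C1) and flatness we get
$$H^j(\mathcal K)\simeq(M\otimes_{\breve F}B_{\log})^{N=0}\simeq M_B.\tag{5}$$
Part 2 is now Proposition 5.2(1).

Since $C=B/\xi$ is flat over $\breve F$, multiplication by $\xi$ is injective on $M_B$, again in every degree. By (C2), the natural map $H^j(\mathcal K)\to H^j_{\rm dR}(X)$ is therefore identified with
$$M_B\to M_B/\xi M_B=M\otimes_{\breve F}C.$$
Part 3 is now Proposition 5.2(2). ∎

By (5) and Theorem B(2) in degree $i-1$, every variety satisfies
$$H^i(\mathcal K^{\varphi=p^r})=\mathrm{HK}^i_r(X)\qquad(i\le r).\tag{6}$$
So (C3) gives the analogue of the fundamental exact sequence of [Ni]. For $i\le r$ it reads
$$\mathrm{HK}^{i-1}_r(X)\to H^{i-1}(\mathcal Q_r)\to H^i_{\text{proét}}(X,\mathbf Q_p(r))\to\mathrm{HK}^i_r(X)\to H^i(\mathcal Q_r).\tag{7}$$

**Proof of Theorem A.** The Čech complex of $\Omega^b$ for a countable affinoid covering consists of Fréchet spaces. By the hypothesis and (F), $R\Gamma(X,\Omega^b)=\Omega^b(X)$ as solid complexes. So (C2) gives fibre sequences
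$$\mathcal Q_{r-1}\to\mathcal Q_r\to\big[\mathcal O(X)\to\dots\to\Omega^{r-1}(X)\big].$$
Since $\mathcal Q_0=0$, induction shows that $\mathcal Q_r$ is concentrated in degrees at most $r-1$, and that
$$H^{r-1}(\mathcal Q_r)=\Omega^{r-1}(X)/d\,\Omega^{r-2}(X).$$

(1) Take $r=i$ in (7). The last term vanishes. The first map is the composite
$$\mathrm{HK}^{i-1}_i(X)\to H^{i-1}_{\rm dR}(X)\hookrightarrow\Omega^{i-1}(X)/d\,\Omega^{i-2}(X).$$
By Theorem B(3), its cokernel is $\Omega^{i-1}(X)/\ker d$. This gives the top row.

The diagram comes from the map of fibre sequences supplied by (C2), from $\mathrm{Syn}_i\to\mathcal K^{\varphi=p^i}\to\mathcal Q_i$ to
$$R\Gamma(X,\Omega^{\ge i})\to R\Gamma_{\rm dR}(X)\to R\Gamma(X,\Omega^{<i}).$$
The connecting map of the latter is induced by $d$.

(2) The complex $\mathrm{Syn}_r$ is also the fibre of the difference map $\mathcal K^{\varphi=p^r}\oplus\mathrm{Fil}^r\to\mathcal K^+$. By (6), it suffices to show that
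$$\alpha_{j,r}:\mathrm{HK}^j_r(X)\oplus H^j(\mathrm{Fil}^r)\to H^j(\mathcal K^+)$$
is surjective for all $0\le j\le r$.

Fix $j$ and induct on $r$. For $r=j$, use $H^j(\mathcal Q_j)=0$. Let $r>j$ and $x\in H^j(\mathcal K^+)$. By Theorem B(3), after subtracting the image of an element of $\mathrm{HK}^j_r(X)$, we may assume that $x$ maps to zero in $H^j_{\rm dR}(X)$. Then $x=ty$ by (C2). By induction, $y$ lies in the image of $\alpha_{j,r-1}$. Multiplication by $t$ carries that image into the image of $\alpha_{j,r}$. ∎

## 7. Unbounded torsion: proof of Theorem C

It suffices to treat $d=2$, since $X$ is a retract of its product with a closed polydisc.

Let $\mathfrak m$ be the maximal ideal of $\mathcal O_C$. Let $E=\mathbf G_m/p^{\mathbf Z}$ be the Tate curve, with multiplicative coordinate $z$, origin $1$, and standard Weierstrass coordinates $x,y$. The locus $|x|>1$, together with the origin, is the disc $|z-1|<1$, and there $|x|=|z-1|^{-2}$. Put
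$$Y=\{|x|\le|p|^{-2}\}\subset E,\qquad D=\operatorname{Sp}C\langle s\rangle,\qquad X=Y\times D.$$
Then $Y$ is a smooth affinoid curve, and the polynomials in $x,y$ are dense in $\mathcal O(Y)$. The complement of $Y$ in $E$ is the *subgroup* $G=1+p\mathfrak m$.

A unit $u\in C\langle s\rangle^\times$ defines a map $D\to E$. Let $\Gamma_u\subset E\times D$ be its graph, and put $L_u=\mathcal O(\Gamma_u-\Gamma_1)$.

The next computation is a relative form of van der Put's description of class groups of affinoid curves [vdP1]. That $\operatorname{Pic}(Y\times D)$ can differ from $\operatorname{Pic}(Y)$ for a smooth affinoid $Y$ goes back to Gerritzen [Ge].

**Lemma 7.1.** *The map $u\mapsto L_u|_X$ induces an isomorphism*
$$\frac{C^\times}{p^{\mathbf Z}G}\times\Lambda\ \simeq\ \operatorname{Pic}(X),\qquad\text{where}\quad \Lambda=\frac{1+s\,\mathfrak m\langle s\rangle}{1+ps\,\mathfrak m\langle s\rangle}.$$

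*Proof.* Recall that $C\langle s\rangle^\times=C^\times\times(1+s\,\mathfrak m\langle s\rangle)$.

*Surjectivity.* By relative GAGA [Kö], line bundles on $E\times D$ are algebraic over the principal ideal domain $C\langle s\rangle$. Abel's theorem [KM, Thm. 2.1.2] then gives $\operatorname{Pic}(E\times D)=E(D)\oplus\mathbf Z[\Gamma_1]$. Every map $D\to E$ lifts to $\mathbf G_m$, because $H^1(D,\mathbf Z)=0$ [vdP2]. So $u\mapsto L_u$ is a homomorphism, and its image together with $\mathcal O(\Gamma_1)$ generates $\operatorname{Pic}(E\times D)$. The bundle $\mathcal O(\Gamma_1)$ is trivial on $X$.

The curve $E$ is covered by $Y$ and the closed disc $\Delta=\{|z-1|\le|p|\}$, which meet in a circle. Line bundles on the product of a circle and a closed disc are trivial [vdP2, §3]. Hence every line bundle on $X$ extends to $E\times D$, by gluing it to the trivial bundle on $\Delta\times D$. This proves surjectivity.

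*The kernel.* If $u$ takes all its values in $p^{\mathbf Z}G$, then $\Gamma_u$ does not meet $X$, so $L_u|_X$ is trivial.

Conversely, suppose that $L_u|_X$ is trivial, and let $c\in D(C)$. Then $L=\mathcal O([u(c)]-[1])$ is trivial on $Y$. The algebraic sections of $L$ on $E\smallsetminus\{1\}$ are dense in $\Gamma(Y,L)$, and the generators of $\Gamma(Y,L)$ form a nonempty open set. So $L$ has a rational section whose divisor is supported in $G$. Summing this divisor in the group $E(C)$ gives $u(c)\in p^{\mathbf Z}G$.

Thus the kernel consists of the units with all values in $p^{\mathbf Z}G$. For such a unit, $u/u(0)$ takes values in $(1+\mathfrak m)\cap p^{\mathbf Z}G=G$. By the maximum principle, this is equivalent to $u/u(0)\in1+ps\,\mathfrak m\langle s\rangle$. ∎

**Torsion classes.** Fix $n\ge0$. Choose $a\in\mathfrak m$ with $|a|^{p^n}>|p|$, and put $u=1+as$. Since $u^{p^m}\to1$ as $m\to\infty$, the class of $u$ in $\Lambda$ has $p$-power order. Hence
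$$\gamma=c_1(L_u|_X)\in H^2_{\text{proét}}(X,\mathbf Z_p(1))$$
is torsion. We claim that $p^n\gamma\ne0$.

Suppose otherwise. The Kummer sequence gives an injection
$$\operatorname{Pic}(X)/p^{n+1}\hookrightarrow H^2_{\text{ét}}(X,\mu_{p^{n+1}}).$$
By Lemma 7.1, it follows that $u^{p^n}=v^{p^{n+1}}$ in $\Lambda$ for some $v\in1+s\,\mathfrak m\langle s\rangle$. Reducing modulo $p$ gives
$$1+a^{p^n}s^{p^n}\in1+s^{p^{n+1}}(\mathcal O_C/p)[s].$$
So $a^{p^n}\in p\,\mathcal O_C$, contrary to the choice of $a$. As $\mathbf Z_p(1)\simeq\mathbf Z_p$ over $C$, the torsion of $H^2_{\text{proét}}(X,\mathbf Z_p)$ has unbounded exponent.

**Failure of separatedness.** Since $X$ is affinoid, the complexes $R\Gamma_{\text{proét}}(X,\mathbf Z/p^n)$ are discrete. Their derived limit $R\Gamma_{\text{proét}}(X,\mathbf Z_p)$ is therefore represented by a complex $P^\bullet$ of $p$-adically complete torsion-free modules. The complex of Banach spaces $P^\bullet[1/p]$ then represents $R\Gamma_{\text{proét}}(X,\mathbf Q_p)$.

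If its $H^2$ were quasi-separated, then $d(P^1[1/p])$ would be closed. The open mapping theorem would give an integer $c$ with
$$p^c\big(P^2\cap d(P^1[1/p])\big)\subset d(P^1).$$
Then $p^c$ would kill the torsion of $H^2(P^\bullet)$, a contradiction. ∎
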